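\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Weyl laws at all levels for non-selfadjoint perturbations of completely integrable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
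\maketitle

\noindent{\bf Abstract}: We consider analytic semiclassical operators $P+i\eps Q$ for which the classical flow of $P$ is completely integrable and nondegenerate. We prove that the imaginary parts of the eigenvalues obey a Weyl law, given by the time averages of the symbol of $Q$, in every dimension and with no arithmetic or dynamical condition on the levels bounding the spectral band. The law holds for all couplings outside a set of vanishing relative capacity. We also show that this exceptional set cannot be removed: the law can fail in dimension two for $\eps=h^\alpha$ with any $0<\alpha<2/3$, and in dimension three for $\eps=h$.

\tableofcontents

\section{Introduction}

A selfadjoint semiclassical operator $P$ in dimension $n$, with principal symbol $p$, has $(2\pi h)^{-n}(\vol p^{-1}(I)+o(1))$ eigenvalues in an interval $I$. The real parts of the eigenvalues $z$ of a small perturbation $P+i\eps Q$ follow the same Weyl law \cite{MaMa,Sj00}. If $q$ is the principal symbol of $Q$, the natural candidate for the limiting distribution of $\Im z/\eps$ is the distribution of the Birkhoff average
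\begin{equation}\label{birk}
\av q=\lim_{T\to\infty}\av q_T,\qquad \av q_T=\frac1T\int_0^Tq\circ\exp(sH_p)\,ds .
\end{equation}
For the damped wave equation, Sj\"ostrand \cite{Sj00} showed that almost all eigenvalues lie between the levels given by the essential infimum and supremum of $\av q$. This settles the ergodic case; see also \cite{A,Sch}.

When $\av q$ is not constant, one has to show that the eigenvalues really spread over its range. The closest earlier result is due to Hitrik and Sj\"ostrand \cite[Theorems 2.1 and 2.2]{HiSj12}, and builds on their work with V\~u Ng\d{o}c \cite{HiSjVu}. For analytic, completely integrable systems in dimension two, and $h^K\le\eps\le h^\delta$, it gives a Weyl formula for the number of eigenvalues with $F_-\le\Im z/\eps\le F_+$. Each level $F_\pm$ has to be the average of $q$ over finitely many Diophantine tori. It must also avoid the interval $Q_\infty(\Lambda)$ of limits of the time averages on every other leaf $\Lambda$ of the Liouville foliation. A single rational torus can exclude the whole range of $\av q$ in this way. Moreover, the method uses the tori as barriers in the energy surface, which is possible only in dimension two. Levels meeting finitely many rational tori were treated in \cite{HiSj08}, in windows of width $\OO(\eps)$ and for $h\ll\eps\le h^{2/3+\delta}$. The band edges were studied in \cite{HiSj18}.

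One would like the Weyl law to hold at all levels, in all dimensions and for all $\eps$. We show that it does hold for most $\eps$, and that it is false for all $\eps$ in general. Roughly, if $\eps\to0$ and $\eps\ge h^K$, then for $t\in[1/2,2]$ outside a set whose measure tends to zero, $P+it\eps Q$ has
$$
\frac1{(2\pi h)^n}\Big(\vol\{E_-\le p\le E_+,\ F_-\le\av q\le F_+\}+o(1)\Big)
$$
eigenvalues in $[E_-,E_+]+it\eps[F_-,F_+]$. The same is true in the shrinking energy windows of \cite{HiSj12}. On the other hand, we construct operators for which, at $t=1$, a positive proportion of the eigenvalues collapse onto one horizontal line. The two-dimensional example also shows that the exponent $2/3$ in \cite{HiSj08} cannot be lowered.

The proof uses no resolvent estimate inside the spectral band. We let the coupling $w$ in $P+wQ$ be complex and consider a localized version of $\sum(\Im z_j(w))^2/\Im w$. This function is subharmonic for $\Im w>0$ and vanishes on the real axis. Averaging bounds it from above. Its normal derivative on the real axis is the sum of the squared eigenvalue velocities of a selfadjoint family, which quasimodes bound from below. The two bounds agree, and the Hopf lemma forces near equality at most $w$.

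Several ingredients come from earlier work. Averaging by conjugation is used in \cite{Sj00,HiSj04,HiSjVu}, and analytic Lie series in \cite{BGP,ArRi}. The quasimodes are those of Colin de Verdi\`ere \cite{CdV}. Separating quasi-eigenvalues by varying a real parameter is an idea of Gomes and Hassell \cite{Go,GoHa}; see also \cite{AsKn}. Subharmonicity of spectral quantities goes back to Vesentini \cite{Ve}, and its use for lower bounds to Herman \cite{He}.

\section{Assumptions and statement of the main results}

\subsection{General assumptions}\label{gen}

Let $M$ be $\R^n$, or a compact real analytic $n$-manifold with a positive analytic density. On $\R^n$, we fix an order function $m\ge1$ with $m^{-k}\in L^1(\R^{2n})$ for some $k$. We consider $h$-Weyl quantizations of symbols that are holomorphic and $\OO(m(\Re\rho))$ in a fixed tube around $\R^{2n}$. On compact $M$, we put $m=\av\xi^{m_0}$ with $m_0\ge1$. We consider $h$-differential operators of order at most $m_0$ whose coefficients, in a finite atlas, are holomorphic and bounded in fixed complex neighborhoods. All bounds are uniform in $h$.

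Let $P$ and $Q$ be formally selfadjoint operators in this class, with symbols
\begin{equation}\label{mu}
p+\OO(\mu),\qquad q+\OO(\mu),\qquad\text{where } h\le\mu\le h^\delta .
\end{equation}
Here $\delta>0$ is fixed, $p$ and $q$ are real and independent of $h$, and the remainders are measured in the same class. We assume that $|p|\ge m/C$ outside a compact set. For small $h$ and $|w|$, the operator $P+wQ$, with domain the Sobolev space $H(m)$, then has compact resolvent and is selfadjoint for real $w$. We list its eigenvalues as $z_j(w)$, always with algebraic multiplicity. Since $Q$ is $P$-bounded,
\begin{equation}\label{band}
|\Im z_j(w)|\le C|w|\av{\Re z_j(w)} .
\end{equation}

The usual case is $\mu=h$. A general family $P_\eps$ as in \cite{HiSj12} has the form $P+i\eps Q$ with $P=\Re P_\eps$, $Q=\eps^{-1}\Im P_\eps$ and $\mu=\max(\eps,h)$.

\subsection{Assumptions on the invariant tori}

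Assume that $dp\ne0$ on $\Sigma=p^{-1}(0)$, and let $\LL$ be the Liouville measure on $\Sigma$, normalized by $dx\,d\xi=dp\,d\LL$. An action-angle chart identifies an open subset of $T^*M$ symplectically with $\T^n\times V$, so that $p=p(\xi)$. By a \emph{Diophantine set} we mean a finite disjoint union $\KK$ of compact sets, each of the form $\T^n\times\KK_i$ in such a chart, with
\begin{equation}\label{dio}
|k\cdot p'(\xi)|\ge\gamma|k|^{-\tau},\qquad \xi\in\KK_i,\quad 0\ne k\in\Z^n,
\end{equation}
for some $\gamma,\tau>0$. On $\KK$, the limit \eqref{birk} is the torus average of $q$. Our only dynamical assumption is the following.

\medskip\noindent
(D) \ For every $\eta>0$ there is a Diophantine set $\KK$ such that
$$
\limsup_{\lambda\to0}\lambda^{-1}\vol\big(\{|p|\le\lambda\}\setminus\KK\big)\le\eta .
$$

This holds if almost every point of $\Sigma$ lies in a chart that is isoenergetically nondegenerate, which means that $\xi\mapsto(p(\xi),[p'(\xi)])\in\R\times\R\mathbf P^{n-1}$ is a local diffeomorphism. Indeed, one can then define $\KK_i$ by a small interval of energies and a compact set of Diophantine directions. In the setting of \cite{HiSj12}, it is therefore enough that the rotation number be non-constant on each family of tori, as is assumed in \cite{HiSj08}. Nothing is required of the rational tori or the singular leaves.

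\subsection{Statement of the main results}

\begin{theo}\label{main}
Make the assumptions above. Let $K\ge1$ be fixed, and let $\eps$ and $\lambda$ depend on $h$ in such a way that
\begin{equation}\label{scales}
\eps\ge h^K,\qquad \lambda\ge h^{1/4},\qquad \lambda\to0,\qquad (\eps+\mu)/\lambda\to0 .
\end{equation}
Then there are compact sets $\EE(h)\subset[1/2,2]$, whose logarithmic capacity and Lebesgue measure tend to $0$, with the following property. For all $E_-<E_+$ and all $F_-<F_+$ with $\LL\{\av q=F_\pm\}=0$, the number of eigenvalues of $P+it\eps Q$ in $\lambda[E_-,E_+]+it\eps[F_-,F_+]$ is
$$
\frac{\lambda(E_+-E_-)}{(2\pi h)^n}\Big(\LL\{F_-\le\av q\le F_+\}+o(1)\Big),
$$
uniformly for $t\in[1/2,2]\setminus\EE(h)$.
\end{theo}

The windows $\lambda=\eps^{\widetilde\delta}$ of \cite{HiSj12} satisfy \eqref{scales}. In that paper $\av q$ is analytic and non-constant on each family of tori, so every level $F_\pm$ is allowed here. For fixed energy windows, (D) can be replaced by an almost everywhere condition.

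\begin{theo}\label{fixed}
Make the assumptions of Subsection {\rm\ref{gen}}. Let $I$ be a bounded open interval whose closure contains no critical value of $p$. Assume that almost every point of $p^{-1}(I)$ lies in an action-angle chart, on a torus with a Diophantine frequency vector. Let $\eps\to0$ with $\eps\ge h^K$. Then there are sets $\EE(h)\subset[1/2,2]$, with measure tending to $0$, such that the number of eigenvalues of $P+it\eps Q$ in $[E_-,E_+]+it\eps[F_-,F_+]$ is
$$
\frac1{(2\pi h)^n}\Big(\vol\{E_-\le p\le E_+,\ F_-\le\av q\le F_+\}+o(1)\Big),
$$
uniformly for $t\in[1/2,2]\setminus\EE(h)$, whenever $[E_-,E_+]\subset I$ and $\vol\{p\in I,\ \av q=F_\pm\}=0$.
\end{theo}

If $\eps=\OO(h)$, both theorems hold for $C^\infty$ manifolds and symbols. The next result shows that the exceptional sets cannot be dropped.

\begin{theo}\label{counter}
Consider either of the cases
\begin{enumerate}
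\item[\rm(i)] $n=2$ and $\eps=\mu=h^\alpha$, where $0<\alpha<2/3$ is arbitrary;
\item[\rm(ii)] $n=3$ and $\eps=\mu=h$.
\end{enumerate}
There are operators $P,Q$ on $\R^n$ as in Subsection {\rm\ref{gen}}, and constants $F$ and $C$, with the following properties. The flow of $p$ is completely integrable and isoenergetically nondegenerate, and the distribution of $\av q$ on each energy surface near $\Sigma$ has no atoms. However, along a sequence $h\to0$, for every interval $I\subset[-1/16,1/16]$ with $|I|\ge C\eps$, the operator $P+i\eps Q$ has at least $|I|h^{-n}/C$ eigenvalues on the segment $I+i\eps F$.
\end{theo}

The conclusions of Theorems \ref{main} and \ref{fixed} thus fail at $t=1$ for thin rectangles around the level $F$.

\medskip\noindent{\it Remark}. Our remainders are only $o(1)$. At the special levels treated in \cite{HiSj12}, the result of that paper holds for every $\eps$ and with a power saving, and we do not supersede it there. In case (i), the operator has the form $P_0+i\eps Q_0$ with $P_0$ selfadjoint, and the principal symbol of $Q_0$ is complex. Both \cite{HiSj12} and \cite{HiSj08} allow this, with the averages taken of its real part. We do not know a two-dimensional example with $\mu=h$.

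\medskip
Section \ref{saver} contains the averaging argument. In Section \ref{strace} we bound a second moment of the imaginary parts, and show that the Weyl law follows when the bound is attained. Section \ref{sreal} treats real couplings, and Section \ref{ssub} completes the proofs of Theorems \ref{main} and \ref{fixed}. Theorem \ref{counter} is proved in Section \ref{scounter}. We use the semiclassical calculus of \cite{DiSj} and the facts on Schatten classes in \cite{GoKr}, and write $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\section{Averaging with a complex coupling constant}\label{saver}

Analyticity is used only in the following proposition.

\begin{prop}\label{aver}
Let $\alpha>0$. There is a selfadjoint $h$-pseudodifferential operator $G$, bounded on $L^2$ and on $H(m)$, whose principal symbol $G_0$ is such that $\widetilde q=q-H_pG_0$ satisfies $\|\widetilde q-\av q\|_{L^2(\Sigma)}\le\alpha$, and such that for small $h$ and $|w|\le8\eps$,
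$$
\widetilde P_w:=e^{iwG/h}(P+wQ)e^{-iwG/h}=P+w\widetilde Q+w^2T(w).
$$
Here $\widetilde Q=Q+(i/h)[G,P]$ has the symbol $\widetilde q+\OO(\mu)$, and $T(w):H(m)\to L^2$ is holomorphic and uniformly bounded.
\end{prop}

\begin{proof}
Put $D_G=(i/h)[G,\cdot\,]$, so that $\widetilde P_w=\sum_kw^kD_G^k(P+wQ)/k!$. By the ergodic theorem, $\av q_T\to\av q$ in $L^2(\Sigma)$, and $q-\av q_T$ is $H_p$ applied to a smooth function. So it is enough to find a class of operators $G$, with principal symbols dense in $C^1(\Sigma)$, for which
\begin{equation}\label{lie}
\|D_G^kP\|_{H(m)\to L^2}+\|D_G^kQ\|_{H(m)\to L^2}\le C^kk!,\qquad k\ge1 .
\end{equation}

\emph{The case $M=\R^n$.} Let $G=G_0^w$, where $G_0(\rho)=\int e^{i\ell(\rho)}\widehat G(\ell)\,d\ell$ is real, $\ell$ runs over the real linear forms, and $\widehat G\in C_0^\infty$. Then $D_Ga^w$ has the symbol
$$
\int\widehat G(\ell)e^{i\ell(\rho)}\,\frac ih\Big(a\big(\rho+\tfrac h2H_\ell\big)-a\big(\rho-\tfrac h2H_\ell\big)\Big)\,d\ell .
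$$
The translations are real. By the Cauchy inequalities, $D_G$ therefore maps the symbols that are $\OO(m)$ in a tube of width $s$ to those in a tube of width $s'<s$, with norm at most $C/(s-s')$. Taking $k$ equal steps from $s$ to $s/2$ gives \eqref{lie}.

\emph{The compact case.} By \cite{Gr}, there is an analytic embedding $(y_1,\dots,y_d):M\to\R^d$. Let $V_j$ be the gradient of $y_j$ for the induced metric. Let $X_j$ be the symmetrization of $-ihV_j$, and put $X_0=1$, $V_0=0$,
$$
\Lambda=\sum_{j=0}^dX_j^2,\qquad R=\Lambda^{-1},\qquad Z_{jk}=X_jRX_k .
$$
Then $\|Z_{jk}\|\le1$. In this proof, functions and coefficients are always analytic, uniformly in $h$. Since $\sum dy_j\otimes V_j$ is the identity, the space $\mathcal D^r$ of $h$-differential operators of order at most $r$ is spanned over the functions by products of $r$ of the $X_j$. Let $\BB$ be the algebra generated by the functions and the $Z_{jk}$. It is stable under adjoints.

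We have $X_kR=RX_k+R[\Lambda,X_k]R$, and $[\Lambda,X_k]$ is a sum of terms $X_afX_b$. It follows that $\BB$ is also the algebra generated by $\mathcal D^2R$. The same identity gives $\mathcal D^3R^2\subset\BB$. As $\Lambda(DR)R=DR+[\Lambda,D]R^2$ for $D\in\mathcal D^2$, we get $\Lambda\BB R\subset\BB$, and by taking adjoints, $\Lambda\BB=\BB\Lambda$. Hence the spaces $\BB_r=\BB\Lambda^r$, $r\in\Z$, satisfy $\BB_r\BB_s\subset\BB_{r+s}$, and $\mathcal D^{2r}\subset\BB_r$ for $r\ge0$. From $[\mathcal D^2,\mathcal D^2]\subset h\mathcal D^4$, $[D,R]=R[\Lambda,D]R$ and the Leibniz rule, we get
\begin{equation}\label{comm}
[\BB_r,\BB_s]\subset h\BB_{r+s}.
\end{equation}
Also, for a function $f$,
\begin{multline}\label{zf}
\frac ih[Z_{jk},f]=(V_jf)Z_{0k}+Z_{j0}(V_kf)\\-\sum_l\big(Z_{jl}(V_lf)Z_{0k}+Z_{j0}(V_lf)Z_{lk}\big).
\end{multline}

Fix $r$ with $2r\ge m_0$. Let $G\in\BB_{-r}\subset\BB$ be the symmetrization of $R^r$ times a real polynomial in the $y_j$ and the $X_jR$, $j\ge0$. The symbols of these generators embed $T^*M$ in a Euclidean space, so the density requirement follows from the Weierstrass theorem. By \eqref{comm}, $D_GP$, $D_GQ$ and the $D_GZ_{jk}$ belong to $\BB$. By \eqref{zf}, $D_Gf$ is a fixed finite sum of terms $W(V_lf)W'$, with $W,W'\in\BB$ independent of $f$.

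Consequently $D_G^kP$ and $D_G^kQ$ are sums of words in the letters $Z_{jk}$ and $V_{i_1}\cdots V_{i_s}f$, where $f$ runs through a fixed finite set. Give the letter $Z_{jk}$ length $1$ and weight $1$. Give $V_{i_1}\cdots V_{i_s}f$ length $s+1$ and weight $C_0^{s+1}s!$, which bounds its norm if $C_0$ is large. Lengths add and weights multiply. Applying $D_G$ to a word of length $L$ and weight $\omega$ gives words of length at most $L+C$ and total weight at most $CL\omega$. This proves \eqref{lie}.

\emph{The $C^\infty$ case, $\eps=\OO(h)$.} Take $G_0\in C_0^\infty$. Then $D_G^2P$ and $D_GQ$ are uniformly bounded, and each further commutator costs at most $C/h$. Hence $\|T(w)\|\le Ce^{C|w|/h}=\OO(1)$.
\end{proof}

\section{Trace estimates and the second moment}\label{strace}

Assume \eqref{scales}, and put $A=P/\lambda$ and $\NN=\lambda(2\pi h)^{-n}$. We use the local Weyl law in the following form. There is $\ell_0$ such that
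\begin{equation}\label{weyl}
\tr\av A^{-\ell_0}=\OO(\NN),\qquad \NN^{-1}\tr\big(f(A)B\big)\to\int f\,ds\int_\Sigma b\,d\LL,
\end{equation}
whenever $f$ is continuous and $\OO(\av s^{-\ell_0-3})$, and $B$ has the symbol $b+o(1)$ in $S(m^2)$. Indeed, for $f\in C_0^\infty$ and $\lambda\le r\le1/C$, the functional calculus \cite{DiSj} gives
$$
(2\pi h)^n\tr\big(f(P/r)B\big)=\int f(p/r)\,b\,dx\,d\xi+o(r),
$$
since $r\ge h^{1/4}$ and $r\gg\mu$. This proves the limit for such $f$, and shows that $P$ has $\OO(rh^{-n})$ eigenvalues in $[-r,r]$. Together with $\tr\av P^{-\ell_0}=\OO(h^{-n})$ for large $\ell_0$, it gives the first estimate, and general $f$ follow by approximation.

Fix $g(s)=(1+s^2)^{-\ell}$ with $\ell=\ell_0+2$, and let $\mathbf D=\{|\omega|<6,\ \Im\omega>0\}$. For $w\in\eps\mathbf D$, put
$$
b_j(w)=\frac{\lambda}{\Im w}\Im g\Big(\frac{z_j(w)}\lambda\Big),\qquad S(w)=\frac1\NN\sum_jb_j(w)^2 .
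$$
The corresponding classical quantity is
$$
\sigma=\int g'(s)^2ds\int_\Sigma\av q^2\,d\LL .
$$

\begin{prop}\label{upper}
{\rm(i)} We have $\limsup_{h\to0}\sup_{\eps\mathbf D}S\le\sigma$.

{\rm(ii)} Suppose that $t=t(h)\in[1/2,2]$ and that $S(it\eps)\to\sigma$ along a sequence $h\to0$. Put $s_j=\Re z_j(it\eps)/\lambda$ and $y_j=\Im z_j(it\eps)/(t\eps)$. Then the measures $\NN^{-1}\sum_j\delta_{(s_j,y_j)}$ converge vaguely to $ds\otimes\av q_*\LL$.
\end{prop}

\begin{proof}
Fix $\alpha>0$ and apply Proposition \ref{aver}. The resolvents $R_\pm=(A\mp i)^{-1}$ are uniformly bounded from $L^2$ to $H(m)$, and
$$
(\widetilde P_w/\lambda\mp i)^{-1}=R_\pm\Big(1+\frac w\lambda\big(\widetilde Q+wT(w)\big)R_\pm\Big)^{-1},\qquad|w|\le8\eps .
$$
By \eqref{weyl} and H\"older's inequality, a product of bounded operators containing at least $\ell_0$ factors $R_\pm$ has trace norm $\OO(\NN)$ and Hilbert--Schmidt norm $\OO(\NN^{1/2})$. Let $f$ be $g$ times a polynomial in $(s\pm i)^{-1}$. Then
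\begin{equation}\label{ftr}
\|f(A)\|_1=\OO(\NN),\qquad\|f(\widetilde P_w/\lambda)-f(A)\|_1=o(\NN).
\end{equation}
In the same way, $X(w)=g(\widetilde P_w/\lambda)$ satisfies
$$
\big\|X(w)-g(A)-(w/\lambda)Y\big\|_2=\OO\big((\eps/\lambda)^2\NN^{1/2}\big).
$$
Here $Y$ is selfadjoint, and is a sum of products of resolvents with one factor $\widetilde Q$ inserted. Since $[\widetilde Q,R_\pm]=R_\pm[A,\widetilde Q]R_\pm=\OO(h/\lambda)$, we have $\|Y-g'(A)\widetilde Q\|_2=o(\NN^{1/2})$.

Let $Q_1$ be selfadjoint, with a $C_0^\infty$ symbol equal to $\widetilde q$ on $\Sigma$, and put $B_0=\Re(g'(A)Q_1)$. By \eqref{weyl}, $\|Y-B_0\|_2=o(\NN^{1/2})$. Now $X$ is holomorphic and $X(w)^*=X(\overline w)$. The Cauchy inequalities therefore show that $B(w)=\lambda\Im X(w)/\Im w$ satisfies
\begin{equation}\label{bb0}
\|B(w)-B_0\|_2=o(\NN^{1/2}),\qquad\text{uniformly for }w\in\eps\mathbf D .
\end{equation}
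The operator $B_0$ is uniformly bounded and $[g'(A),Q_1]=o(1)$. So \eqref{weyl} gives
\begin{gather}
\NN^{-1}\|B_0\|_2^2\to\int g'(s)^2ds\int_\Sigma\widetilde q^{\,2}d\LL=\sigma+\OO(\alpha),\label{b0}\\
\NN^{-1}\tr\big(f(A)\phi(B_0)\big)\to\iint f(s)\phi\big(g'(s)\widetilde q\,\big)\,ds\,d\LL .\label{b1}
\end{gather}
The limit \eqref{b1} holds first for polynomial $\phi$, and then for all continuous $\phi$.

Orthonormalizing Jordan bases of the root spaces of $\widetilde P_w$, we get an orthonormal system $(e_j)$ with
$$
(f(\widetilde P_w/\lambda)e_j|e_j)=f(z_j/\lambda),\qquad(B(w)e_j|e_j)=b_j .
$$
Thus $\NN S(w)\le\|B(w)\|_2^2$, and (i) follows from \eqref{bb0} and \eqref{b0} on letting $\alpha\to0$. We also get
\begin{equation}\label{mass}
\sum_j|g(z_j/\lambda)|=\OO(\NN).
\end{equation}

To prove (ii), take $w=it\eps$ and $B'=\sum_jb_j(\,\cdot\,|e_j)e_j$. Then
$$
\|B(w)-B'\|_2^2=\|B(w)\|_2^2-\NN S(w)\le(C\alpha+o(1))\NN,
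$$
with $C$ independent of $\alpha$. Let $\phi$ be bounded and Lipschitz. We have
$$
\sum_jf(z_j/\lambda)\phi(b_j)=\tr\big(f(\widetilde P_w/\lambda)\phi(B')\big).
$$
This is clear if $\phi(0)=0$, and for constant $\phi$ it is Lidskii's theorem. We now use \eqref{ftr}, \eqref{b1} and the inequality $\|\phi(B')-\phi(B_0)\|_2\le\operatorname{Lip}(\phi)\|B'-B_0\|_2$, valid for selfadjoint operators. Letting $\alpha\to0$, we obtain
$$
\NN^{-1}\sum_jf(z_j/\lambda)\phi(b_j)\to\iint f(s)\phi\big(g'(s)\av q\big)\,ds\,d\LL .
$$

By \eqref{band}, we have $f(z_j/\lambda)=f(s_j)+o(1)g(s_j)$ and $b_j=g'(s_j)y_j+o(1)$, uniformly in $j$. By \eqref{mass} and the Stone--Weierstrass theorem, $\NN^{-1}\sum f(s_j)\phi(g'(s_j)y_j)$ then converges to the same integral for every $f\in C_0(\R)$. Since $g'(s)\ne0$ for $s\ne0$, this gives (ii) away from the line $s=0$. Taking $\phi=1$ shows that no mass accumulates on that line.
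\end{proof}

\section{Eigenvalue velocities for real couplings}\label{sreal}

\subsection{Quasimodes depending on the coupling}

We use the standard quantization of an action-angle chart; see \cite{CdV} and \cite[Section 2]{HiSj04}. There are $\theta=\theta(h)\in\R^n$ and a Fourier integral operator $U$ from $L^2(M)$ to the space of Floquet periodic functions on $\T^n$ with orthonormal basis $e_\xi=(2\pi)^{-n/2}e^{ix\cdot\xi/h}$, $\xi\in h(\Z^n-\theta)$. Microlocally near a given compact part of the chart, $U$ is unitary modulo $\OO(h^\infty)$ and satisfies Egorov's theorem.

Let $\KK$ be a Diophantine set. For each of its pieces, consider the lattice points $\xi$ for which the cube $\xi+[0,h)^n$ meets $\KK_i$. Call all these points $\xi_\beta$, and let $q_\beta$ be the average of $q$ over the torus $\xi=\xi_\beta$.

\begin{lemma}\label{quasi}
Fix $N$. For $0\le w\le\mu$ there are $\phi_\beta(w)\in H(m)$ and real numbers $\kappa_\beta(w)$, smooth in $w$, such that, uniformly,
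\begin{gather*}
(P+wQ-\kappa_\beta)\phi_\beta=\OO(h^N),\qquad(\phi_\beta|\phi_{\beta'})=\delta_{\beta\beta'}+\OO(h^N),\\
\kappa_\beta=p(\xi_\beta)+\OO(\mu),\quad\partial_w\kappa_\beta=q_\beta+\OO(\mu),\quad(Q\phi_\beta|\phi_\beta)=q_\beta+\OO(\mu).
\end{gather*}
\end{lemma}

\begin{proof}
The $\phi_\beta$ will be microlocalized in small disjoint neighborhoods of the pieces, so we may consider one chart. After conjugation by $U$, the Weyl symbol of $P+wQ$ is $p(\xi)+\mu r_1$, where $r_1=r_0+(w/\mu)(q+\OO(\mu))$. All symbols below are real and bounded in $C^\infty$, together with their derivatives in $w/\mu\in[0,1]$. Call a symbol flat if it vanishes to infinite order on $\T^n\times\KK_i$.

Suppose that, modulo an operator of norm $\OO(h^N)$, the symbol has been reduced to
$$
\kappa_l(\xi)+\mu^lr_l(x,\xi)+\text{flat},\qquad\kappa_l=p+\OO(\mu).
$$
Let $\psi$ be smooth and even, with $\psi=0$ near $0$ and $\psi(s)=1$ for $|s|\ge\gamma/2$. Let $\chi(\xi)$ be a cutoff equal to $1$ near $\KK_i$, and put
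$$
a_l=\chi(\xi)\sum_{k\ne0}\widehat r_l(k,\xi)\,\frac{\psi(|k|^\tau k\cdot p'(\xi))}{ik\cdot p'(\xi)}\,e^{ik\cdot x}.
$$
The series converges in $C^\infty$, and by \eqref{dio}, $r_l-\widehat r_l(0,\xi)-H_pa_l$ is flat. Conjugate by the unitary operator $\exp(i\mu^la_l^w/h)$ and use Taylor's formula. Since $\mu\le h^\delta$, finitely many terms suffice, and each term of the composition formula preserves flatness. Since $h\le\mu$, we obtain the same form with $l+1$ in place of $l$, and with $\kappa_{l+1}=\kappa_l+\mu^l\widehat r_l(0,\cdot)$.

After finitely many steps, a unitary operator $W$ reduces $P+wQ$ to $\kappa(hD)$ plus a flat term, modulo $\OO(h^N)$. Here $\kappa=p+\mu\widehat r_1(0,\cdot)+\OO(\mu^2)$. As $\xi_\beta$ is within $\OO(h)$ of $\KK_i$, the flat term maps $e_{\xi_\beta}$ to $\OO(h^\infty)$. Take $\phi_\beta=U^*W^*e_{\xi_\beta}$ and $\kappa_\beta=\kappa(\xi_\beta)$. The last estimate holds because conjugation by $W$ changes $Q$ by $\OO(\mu)$.
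\end{proof}

\subsection{The lower bound}

By Rellich's theorem \cite[Chapter VII]{Ka}, near a real $w_0$ each eigenvalue $z_j(w)$ can be chosen holomorphic. Moreover $v_j:=z_j'(w_0)=(Q\psi_j|\psi_j)$ for a suitable orthonormal basis $(\psi_j)$ of eigenfunctions of $P+w_0Q$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{y\to0^+}S(w_0+iy)\ge V(w_0):=\frac1\NN\sum_jg'\Big(\frac{z_j(w_0)}\lambda\Big)^2v_j^2 .
\end{equation}

\begin{prop}\label{lower}
Under {\rm(D)}, there is $w_0=w_0(h)\in[0,h^{K+1}]$ with $\liminf_{h\to0}V(w_0)\ge\sigma$.
\end{prop}

\begin{proof}
Fix $T$ large and $\eta$ small, and choose $\KK$ as in (D). Keep only the indices $\beta$ with $|p(\xi_\beta)|\le T\lambda$. Below, $C_T$ is independent of $\eta$ and $\KK$. Since $\KK$ is closed, (D) implies $\LL(\Sigma\setminus\KK)\le\eta$, and $\av q$ is continuous on $\KK$. The cubes at the points $\xi_\beta$ cover the part of the $\KK_i$ where $|p|\le T\lambda-\OO(h)$. Hence, for small $h$,
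\begin{align}
\#\{\beta\}&\ge\NN\big(2T\LL(\Sigma)-C_T\eta\big),\label{count}\\
\sum_\beta g'\Big(\frac{p(\xi_\beta)}\lambda\Big)^2q_\beta^2&\ge\NN\Big(\int_{-T}^Tg'(s)^2ds\int_\Sigma\av q^2d\LL-C_T\eta\Big).\label{riem}
\end{align}

Put $N_1=K+2n+2$, and take $N=N_1+2n+2$ in Lemma \ref{quasi}. If $|q_\beta-q_{\beta'}|\ge\eta$, then $|\partial_w(\kappa_\beta-\kappa_{\beta'})|\ge\eta/2$. So $|\kappa_\beta-\kappa_{\beta'}|\le h^{N_1}$ only on a set of $w$ of measure $\OO(h^{N_1})$. There are $\OO(h^{-2n})$ pairs. We can therefore choose $w_0\in[0,h^{K+1}]$ outside all these sets.

Let $\CC$ be a connected component of the union of the intervals of radius $h^{N_1+n+1}$ centered at the $\kappa_\beta(w_0)$. Its length is less than $h^{N_1}$. Thus all $q_\beta$ with $\kappa_\beta\in\CC$ are within $\eta$ of one number $q_\CC$. Let $n_\CC$ be the number of these $\beta$, and let $\Pi_\CC$ be the spectral projection of $P+w_0Q$ for $\CC$.

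For these $\beta$ we have $(1-\Pi_\CC)\phi_\beta=\OO(h^{n+1})$. The vectors $\Pi_\CC\phi_\beta$ therefore become orthonormal after a change of size $\OO(h)$. Hence $\operatorname{rank}\Pi_\CC=n_\CC+e_\CC$ with $e_\CC\ge0$. As $Q\Pi_\CC$ is uniformly bounded,
$$
\sum_{z_j\in\CC}v_j=\tr(\Pi_\CC Q\Pi_\CC)=n_\CC q_\CC+\OO(\eta n_\CC+e_\CC).
$$
Using $v_j^2\ge2q_\CC v_j-q_\CC^2$, we get
$$
\sum_{z_j\in\CC}v_j^2\ge\sum_{\kappa_\beta\in\CC}q_\beta^2-C(\eta n_\CC+e_\CC).
$$

By \eqref{weyl} applied to $P+w_0Q$, we have $\sum_\CC(n_\CC+e_\CC)\le\NN(2T\LL(\Sigma)+o(1))$. So \eqref{count} gives $\sum e_\CC\le C_T\eta\NN$. For $z_j,\kappa_\beta\in\CC$ we have $g'(z_j/\lambda)=g'(p(\xi_\beta)/\lambda)+o(1)$. Summing over $\CC$ and using \eqref{riem}, we find
$$
V(w_0)\ge\int_{-T}^Tg'(s)^2ds\int_\Sigma\av q^2d\LL-C_T\eta
$$
for small $h$. Let $\eta\to0$ and then $T\to\infty$; a diagonal choice of $w_0$ finishes the proof.
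\end{proof}

\section{Subharmonicity and the Weyl law}\label{ssub}

\subsection{A subharmonic function of the coupling}

\begin{lemma}\label{sub}
The function $(\Im w)S(w)$ is continuous and subharmonic on $\eps\mathbf D$.
\end{lemma}

\begin{proof}
The numbers $\zeta_j(w)=\lambda g(z_j(w)/\lambda)$ are the eigenvalues of a holomorphic family of trace class operators, and
$$
\NN(\Im w)S(w)=\sum_j\frac{(\Im\zeta_j)^2}{\Im w}.
$$
For $\tau>0$, let $f_\tau(\zeta,w)=(|\Im\zeta|-\tau\Im w)_+^2/\Im w$. This is a convex function of $(\Im\zeta,\Im w)$, so it is plurisubharmonic. Locally in $w$, only finitely many eigenvalues contribute to $\sum_jf_\tau(\zeta_j(w),w)$, and they are the roots of a polynomial with holomorphic coefficients. The sum is thus continuous, and subharmonic outside a discrete set of branch points. It is therefore subharmonic everywhere. Finally,
$$
0\le(\Im\zeta)^2/\Im w-f_\tau(\zeta,w)\le2\tau|\zeta|,
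$$
so by \eqref{mass} these sums converge uniformly as $\tau\to0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper}(i), Proposition \ref{lower} and \eqref{fatou}, there is a positive $\alpha=\alpha(h)\to0$ such that
$$
S\le\sigma+\alpha\ \text{ on }\eps\mathbf D,\qquad\liminf_{y\to0^+}S(w_0+iy)\ge\sigma-\alpha .
$$
Put $\omega_0=w_0/\eps\in[0,1]$ and $\Psi(\omega)=(\Im\omega)(\sigma+\alpha-S(\eps\omega))$. By Lemma \ref{sub}, $\Psi$ is continuous, nonnegative and superharmonic on $\mathbf D$, and
\begin{equation}\label{normal}
\limsup_{y\to0^+}\Psi(\omega_0+iy)/y\le2\alpha .
\end{equation}
Define
$$
\EE(h)=\{t\in[1/2,2]:\ S(it\eps)\le\sigma-\sqrt\alpha\,\}.
$$
Outside $\EE(h)$ we have $S(it\eps)\to\sigma$ uniformly, so Proposition \ref{upper}(ii) gives the Weyl law. It remains to estimate the capacity $c$ of $\EE(h)$, and we may assume that $c>0$.

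Let $\nu$ be the equilibrium measure of $i\EE(h)$. By Frostman's theorem \cite{Ra}, $\int\log|\omega-\omega'|\,d\nu(\omega')\ge\log c$ for all $\omega$. The Green potential $u$ of $\nu$ in $\mathbf D$ thus satisfies $u\le\log(12/c)$. It is harmonic outside $i\EE(h)$ and tends to $0$ at $\partial\mathbf D$. Since $\Psi\ge\sqrt\alpha/2$ on $i\EE(h)$, the minimum principle gives
$$
\Psi\ge\frac{\sqrt\alpha}{2\log(12/c)}\,u\quad\text{on }\mathbf D .
$$
By the Hopf lemma for the Green function, $u(\omega_0+iy)\ge c_0y$ for small $y$, where $c_0>0$ is an absolute constant. Comparing with \eqref{normal}, we get
$$
c\le12\exp\big(-c_0/(4\sqrt\alpha)\big)\to0 .
$$
The Lebesgue measure of $\EE(h)$ is at most $4c$ \cite{Ra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Choose Diophantine sets $\KK^{(l)}$ with $\vol(p^{-1}(I)\setminus\KK^{(l)})\le2^{-l}$. Let $\LL_E$ be the Liouville measure on $p^{-1}(E)$. Almost every $E\in I$ is a Lebesgue point of all the functions $\LL_E(p^{-1}(E)\setminus\KK^{(l)})$, and these functions tend to $0$ almost everywhere. Hence $p-E$ satisfies (D) for almost every $E\in I$.

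Take $\lambda=h^{1/4}+\sqrt{\eps+\mu}$, and let $\chi,\phi\in C_0(\R)$ with $\int\chi=1$. Put
$$
n_h(E,t)=\frac1\NN\sum_j\chi\Big(\frac{\Re z_j(it\eps)-E}\lambda\Big)\,\phi\Big(\frac{\Im z_j(it\eps)}{t\eps}\Big).
$$
This function is uniformly bounded, by \eqref{mass} applied to $P-E$ (the proof works with $G=0$, uniformly in $E\in I$). By the preceding proof, for almost every $E$ it converges in measure in $t$ to $\int\phi(\av q)\,d\LL_E$. It therefore converges in $L^1(dE\,dt)$. Integrating against $f\in C_0(I)$, we obtain
$$
(2\pi h)^n\sum_jf(\Re z_j)\,\phi\Big(\frac{\Im z_j}{t\eps}\Big)\to\int f(p)\phi(\av q)\,dx\,d\xi\quad\text{in }L^1(dt).
$$
A diagonal argument over a countable dense set of pairs $(f,\phi)$ produces the sets $\EE(h)$.
\end{proof}

\section{Collapse of the spectrum at exceptional couplings}\label{scounter}

In this section we prove Theorem \ref{counter}; its notation is independent of Sections \ref{saver}--\ref{ssub}. Let $a_j=(x_j+h\partial_{x_j})/\sqrt2$ and $N_j=a_j^*a_j$, with principal symbol $I_j=(x_j^2+\xi_j^2)/2$. Let $e_k$, $k\in\mathbf N^n$, be the Hermite basis, so that $N_je_k=hk_je_k$. By the tube we mean $\{|\Im(x,\xi)|<1\}$.

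\subsection{Moving eigenvalues by an exponentially small perturbation}

The following proposition is a form of pole placement. It shows that one sufficiently accurate holomorphic quasimode can be used to move a whole disc of eigenvalues to its center.

Fix $C\ge1$, $c>0$ and $0<r\le1/8$, and let $h\le\eta\le h^c$ and $1\le n_0\le\eta/h$. Let $\HH$ be the span of the $e_k$ with $|k|\le C/h$. A \emph{cell} is a half-open square of the grid $\eta\Z^2$ that is contained in the disc $|\zeta|\le r$. Let $H$ be an operator, and suppose that for each of at most $C/h$ points $z_\nu$ we have the following data.
\begin{enumerate}
\item[(a)] A holomorphic function $u_\nu(\zeta)\in\HH$, $|\zeta|\le2r$, such that the vector $\rho_\nu(\zeta)=\eps^{-1}(H-z_\nu-\eps\zeta)u_\nu(\zeta)$ lies in $\HH$ and has norm at most $e^{-\Omega}$.
\item[(b)] Points $\zeta_{\nu,1},\dots,\zeta_{\nu,d}$, with $n_0$ of them in each cell, at distance at least $h/2$ from each other and from $0$. Also vectors $\phi_{\nu,i}\in\HH$ of norm at most $e^{C/h}$, such that $r_{\nu,i}=\eps^{-1}(H-z_\nu-\eps\zeta_{\nu,i})\phi_{\nu,i}$ lies in $\HH$ and has norm at most $e^{-\Omega}$.
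\item[(c)] Linear forms $\ell_\nu,\psi_{\nu,i}$ on $\HH$, of norm at most $e^{C/h}$, which for every $\zeta$ form a dual system to the family of all the $u_\nu(\zeta),\phi_{\nu,i}$.
\end{enumerate}

\begin{prop}\label{collapse}
There is $C'$, depending only on $C$ and $n$, with the following property. If $\Omega\ge C'/h$ and $h$ is small enough, there is an operator $R$, with Weyl symbol $\OO(e^{-1/h})$ in the tube, such that each $z_\nu$ is an eigenvalue of $H+\eps R$ of algebraic multiplicity at least $d\sim\pi r^2n_0/\eta^2$.
\end{prop}

\begin{proof}
Fix $\nu$ and omit it from the notation. Let $D(\zeta)=\prod_i(\zeta-\zeta_i)$, and let $\Pi$ be the Taylor polynomial of $D\rho$ at $0$ of degree less than $d$. Expanding $\Pi/D$ in partial fractions and using Hermite's formula for $\Pi$, we get
\begin{equation}\label{interp}
\sum_i\frac{c_i}{\zeta_i-\zeta}=\rho(\zeta)+\OO(\zeta^d),\qquad c_i=\frac{\zeta_i^d}{2\pi iD'(\zeta_i)}\int_{|\zeta|=2r}\frac{D(\zeta)\rho(\zeta)}{\zeta^d(\zeta-\zeta_i)}\,d\zeta .
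\end{equation}
To estimate $c_i$, let $U$ be the logarithmic potential of the measure with constant density $n_0/\eta^2$ on $|\zeta|\le r$. Its total mass is $d_0=\pi r^2n_0/\eta^2=d+\OO(r/h)$. We have $U=d_0\log|\zeta|$ for $|\zeta|\ge r$, and $U\ge d_0\log\max(|\zeta|,r/2)$ everywhere. We claim that
$$
\log|D|=U+\OO(1/h)\ \text{ on }|\zeta|=2r,\qquad\log|D'(\zeta_i)|=U(\zeta_i)+\OO(1/h),
$$
with constants independent of $r$ when $h$ is small. Indeed, a cell at distance $s\ge\eta$ from the point considered gives an error $\OO(n_0\eta/s)$, and these errors sum to $\OO(n_0/\eta)=\OO(1/h)$. The remaining $\OO(1)$ cells give $\OO(n_0\log(1/h))=o(1/h)$. The part of the disc not covered by cells lies in an annulus of width $2\eta$ and gives $\OO(r|\log r|/h)$. It follows that $\|c_i\|\le e^{\OO(1/h)-\Omega}$.

Put $\delta=e^{-\Omega/2}$. Define $R=0$ on $\HH^\perp$ and, for $v\in\HH$,
$$
Rv=-\sum_{\nu,i}\Big(\delta\,\ell_\nu(v)\phi_{\nu,i}+\psi_{\nu,i}(v)\big(r_{\nu,i}+\delta^{-1}c_{\nu,i}\big)\Big).
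$$
Then $\|R\|\le e^{\OO(1/h)-\Omega/2}$. Let $\Psi_\nu(\zeta)=u_\nu(\zeta)+\delta\sum_i\phi_{\nu,i}/(\zeta_{\nu,i}-\zeta)$. By (c) and \eqref{interp},
$$
\eps^{-1}(H+\eps R-z_\nu-\eps\zeta)\Psi_\nu(\zeta)=\rho_\nu(\zeta)-\sum_i\frac{c_{\nu,i}}{\zeta_{\nu,i}-\zeta}=\OO(\zeta^d).
$$
As $\ell_\nu(\Psi_\nu)=1$, the first $d$ Taylor coefficients of $\Psi_\nu$ form a Jordan chain.

It remains to bound the symbol. In one dimension, put $\varrho_\pm=(x\pm i\xi)/\sqrt2$. The Weyl symbols $W_{jk}$ of the operators $(\,\cdot\,|e_k)e_j$ have the generating function
$$
\sum_{j,k}\frac{s^jt^k}{\sqrt{j!\,k!}}W_{jk}=2\exp\Big(-\frac{2\varrho_+\varrho_-}h+\frac{2(s\varrho_-+t\varrho_+)}{\sqrt h}-st\Big).
$$
The Cauchy inequalities on $|s|=|t|=h^{-1/2}$ give $|W_{jk}|\le e^{\OO(1/h)}$ in the tube for $j,k\le C/h$. So the symbol of $R$ is at most $e^{\OO(1/h)-\Omega/2}$ there.
\end{proof}

In both examples we shall have $P+i\eps Q=H+\eps R$, where $P$ and $\eps Q$ are the real and imaginary parts of the right hand side.

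\subsection{The example in dimension three}

Let $\eps=h=1/J$, where $J$ is a large prime. Put
$$
Z=N_1-N_2,\qquad X=a_1^*a_2+a_2^*a_1,\qquad Y=-i(a_1^*a_2-a_2^*a_1),
$$
and
\begin{multline*}
H=(3+N_3)(N_1+N_2)+(N_3-1)Z+N_3^2-30\\+ih\big(X+(N_3-1-h)(N_3-2)\big).
\end{multline*}
Then $p=(2+2I_3)I_1+4I_2+I_3^2-30$, and we take $m=p+31$. The frequency vector is $(2+2I_3,\,4,\,2I_1+2I_3)$, so the flow is isoenergetically nondegenerate. Almost everywhere $\av q=(I_3-1)(I_3-2)$, whose distribution has no atoms.

The operator $H$ preserves the orthogonal blocks on which $N_1+N_2=hs$ and $N_3=hk_3$. On such a block, $Z,X,Y$ are $2h$ times the generators of the spin $s/2$ representation of $su(2)$.

Consider first the blocks with $k_3=J+1$. There $H=z_s+h(Z+iX)$, where $z_s=(4+h)hs+(1+h)^2-30$. We use the points $z_s\in[-1,1]$, so that $hs\ge2$. In an orthonormal eigenbasis $v_0,\dots,v_s$ of $Y$, we have
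$$
(Z+iX)v_j=w_jv_{j-1},\qquad w_j=2h\sqrt{j(s+1-j)} .
$$
Put $u_s(\zeta)=\sum_j\zeta^jv_j/(w_1\cdots w_j)$ and $\ell_s=(\,\cdot\,|v_0)$. Since $w_1\cdots w_s=(2h)^ss!\ge1$, we get
$$
\|(Z+iX-\zeta)u_s(\zeta)\|\le|\zeta|^{s+1}.
$$
Thus (a) holds with $\Omega=(2/h)\log(1/(2r))$.

Next consider the blocks with $7/4\le hk_3\le9/4$ and $k_3\ne2J$, and put $\omega=hk_3-1$. Conjugation by $\exp(\vartheta Y/2h)$, with $\tanh\vartheta=h/\omega$, maps $\sqrt{\omega^2-h^2}\,Z$ to $\omega Z+ihX$. This operator and its inverse are bounded on the blocks in $\HH$. So $H$ has eigenvectors and dual forms of bounded norm on these blocks. The eigenvalues have imaginary parts $h(hk_3-1-h)(hk_3-2)$ and real parts
$$
2h^2\big((J+k_3)k_1+2Jk_2\big)+(hk_3)^2-30+\OO(h^2),\qquad k_1,k_2\in\mathbf N .
$$
As $J$ is prime, $\gcd(J+k_3,2J)\le2$. So every even integer larger than $7J^2$ has the form $(J+k_3)k_1+2Jk_2$. In the variable $\zeta=(z-z_s)/h$, these eigenvalues are therefore $\OO(h)$-dense in $|\zeta|\le1/8$.

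Take $n_0=1$ and $\eta$ a large fixed multiple of $h$, and choose an eigenvalue in the middle third of each cell. This gives (b) and (c), with $r_{\nu,i}=0$ and $C$ independent of $r$. For a small fixed $r$, Proposition \ref{collapse} applies. Each of the real points $z_s$, whose spacing is $(4+h)h$, becomes an eigenvalue of multiplicity at least a constant times $h^{-2}$. This proves case (ii), with $F=0$.

\subsection{The example in dimension two}

Here a chain of length $\sim1/h$ inside a single block is not available. We build the quasimode by passing repeatedly through the resonant zone of a rational torus. Let $h=1/J$ with $J\in\mathbf N$, and put
$$
\eps=h^\alpha,\qquad L=[\sqrt\eps/h],\qquad k=2L,\qquad b_0=J+L,\qquad\Omega=L\eps/h .
$$
The assumption $\alpha<2/3$ means that
\begin{equation}\label{twothirds}
h\Omega\to\infty,\qquad\text{equivalently}\qquad\sqrt L\,h/\eps\to0 .
\end{equation}
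Define
\begin{gather*}
H=N_2-2+(1+i\eps)(N_1-1-h/4)^2-\eps A\,a_1^*(3-N_1)-\eps W,\\
W=e^{-C_1k}\,a_2^*\,a_1^k\,\vartheta^{N_1/h}.
\end{gather*}
The constants $C_1$ and $A$ will be chosen large, in this order. To define $\vartheta>0$, put
$$
\omega(b)=\vartheta^b\prod_{j=b-k+1}^bhj(3+h-hj),\qquad k\le b\le3J,
$$
and require $\omega(b_0+1)=\omega(b_0)$. Then $\log\vartheta=-(\frac12+o(1))kh$. The sequence $\omega$ is log-concave with its maximum at $b_0$, and $\omega(b_0)\ge1$. For $|b-b_0|\le k$, the second differences of $\log\omega$ are $\OO(kh^2)$.

By Mehler's formula, the Weyl symbol of $a_1^k\vartheta^{N_1/h}$ is
$$
(1+s)(1-s)^k\varrho_+^k\,e^{-2sI_1/h},\qquad s=\frac{1-\vartheta}{1+\vartheta}=\Big(\frac14+o(1)\Big)kh .
$$
It is bounded in the tube by $C^k$, with an absolute constant $C$. We fix $C_1$ so large that the symbol of $W$ is $\OO(e^{-k})m$ in the tube, where $m=1+I_1^2+I_2$, and that $\|W\|\le e^{-2k}$ on the span of the $e_{j,l}$ with $j,l\le3J$. Then
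$$
p=I_2+(I_1-1)^2-2,\qquad q=(I_1-1)^2+A(3-I_1)\xi_1/\sqrt2 .
$$
The rotation number is $2(I_1-1)$, and $\av q=(I_1-1)^2$ for $I_1\ne1$. So the classical assertions of the theorem hold.

The span of the $e_{j,l}$ with $j\le3J$ is invariant under $H$, and we work in it. On it, $H=\bigoplus_lH_l-\eps W$, where $W$ raises the level $l$ by one, and
$$
H_le_{j,l}=z_{j,l}e_{j,l}-\eps A\beta_{j+1}e_{j+1,l}.
$$
Here
\begin{gather*}
z_{j,l}=(1+i\eps)d_j^2+E_l,\qquad d_j=h(j-J-\tfrac14),\qquad E_l=hl-2,\\
\beta_j=\sqrt{hj}\,(3+h-hj)\le6 .
\end{gather*}
Thus $H$ is triangular. Put $\gamma_{j,l}=\eps/(z_{j,l}-z)$. The entries of $\eps(H_l-z)^{-1}$ are $\gamma_{i,l}\prod_{i<j'\le j}A\beta_{j'}\gamma_{j',l}$ for $i\le j$. Hence
\begin{equation}\label{res}
\|\eps(H_l-z)^{-1}\|\le(3J+1)\prod_j\max\big(1,6A|\gamma_{j,l}|\big).
\end{equation}
We shall apply Proposition \ref{collapse} with $r=1/8$ at the points $z_\nu=x_\nu+i\eps/2$, where $x_\nu=C_0\eps\nu$, $|x_\nu|\le1/16$, and $C_0$ is large.

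\medskip\noindent\emph{The quasimodes.}
Let $z=z_\nu+\eps\zeta$ with $|\zeta|\le1/4$. Let $l_0,l_1,l_2$ be the first levels at which $E_l-x_\nu$ is at least $2\eps$, $3\eps$ and $(C_0-1)\eps$, respectively. Define $u=\sum_{l=l_0}^{l_2}u_l$, with coefficients $u_{j,l}$, by
$$
u_{l_0}=\eps(H_{l_0}-z)^{-1}e_{J,l_0},\qquad u_l=\eps(H_l-z)^{-1}Wu_{l-1}.
$$
Then $\eps^{-1}(H-z)u=e_{J,l_0}-Wu_{l_2}$.

For $l\ge l_0$ we have $|\gamma_{j,l}|\le(1+d_j^2/\eps)^{-1}$. The right hand side of \eqref{res} is therefore at most $e^{\OO(k)}$, and it equals $3J+1$ once $E_l-x_\nu\ge(6A+1)\eps$. So $\|u_l\|$ grows at most by a factor $e^{\OO(k)}$ per level for $\OO(\eps/h)$ levels, and then decreases at least by a factor $e^{-k}$ per level. For $C_0$ large we get $\|u_{l_2}\|\le1$. We claim that
\begin{equation}\label{growth}
|u_{b_0,l_1}(\zeta)|\ge2e^{\Omega},\qquad|\zeta|\le1/4 .
\end{equation}
Given this, (a) holds for $u_\nu=u/u_{b_0,l_1}$, and we take $\ell_\nu=(\,\cdot\,|e_{b_0,l_1})$.

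To prove \eqref{growth}, define $\Gamma_l(j)$ by $\Gamma_l(b_0)=1$ and $\Gamma_l(j)/\Gamma_l(j-1)=A\beta_j\gamma_{j,l}$. Write $u_{j,l}=\Gamma_l(j)y_{j,l}$. The recursion becomes
\begin{equation}\label{rec}
y_{j,l}=\sum_{k\le b\le\min(j+k,3J)}T_l(b)\,y_{b,l-1},
\end{equation}
where
$$
T_l(b)=e^{-C_1k}\sqrt{hl}\,A^k\omega(b)\,\Theta_l(b)\,\frac{\Gamma_{l-1}(b)}{\Gamma_l(b)},\qquad\Theta_l(b)=\prod_{j=b-k}^b\gamma_{j,l}.
$$
Let $l_0\le l\le l_1$ and $\tau_j=(j-J-\frac14)/L$. Then $1/\gamma_{j,l}=(1+o(1))(\tau_j^2+s)$, where the first factor is independent of $j$, and $s=s(l,\zeta)$ satisfies $\Re s\ge1$ and $|s|\le4$. Hence $|\Theta_l(b_0)|\ge6^{-k-1}$. We fix $A$ so large that $|T_l(b_0)|\ge e^{2k}$ and $|u_{b_0,l_0}|\ge1$.

For $b=b_0+\nu'$ we have
$$
\frac{\Theta_l(b+1)}{\Theta_l(b)}=\frac{s+\big(1-(\nu'-\frac14)/L\big)^2}{s+\big(1+(\nu'+\frac34)/L\big)^2}.
$$
The modulus $|s+\tau^2|$ increases with $\tau^2$, at a rate bounded from below. So $|\Theta_l|$ increases up to $b_0$ and decreases afterwards, and
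$$
\Big|\frac{\Theta_l(b)}{\Theta_l(b_0)}\Big|\le Ce^{-\min(|\nu'|,L)^2/CL}.
$$
For $\nu'=\OO(\sqrt L)$, the same formula gives
$$
\frac{\Theta_l(b)}{\Theta_l(b_0)}=\exp\Big(-\frac{2\nu'^2}{(1+s)L}+o(1)\Big),
$$
and in this range $\omega(b)/\omega(b_0)=1+\OO(\eps)$. Finally, for $l>l_0$ we have $\gamma_{j,l-1}/\gamma_{j,l}=1+\OO(h/\eps)(1+\tau_j^2)^{-1}$. By \eqref{twothirds},
$$
\Big|\log\frac{\Gamma_{l-1}(b)}{\Gamma_l(b)}\Big|\le C\,\frac h\eps\min(|\nu'|,L)=o(1)\,\frac{\min(|\nu'|,L)}{\sqrt L}.
$$
By dominated convergence, uniformly in $l$ and $\zeta$,
$$
\Sigma_l:=\sum_bT_l(b)=T_l(b_0)\sqrt L\,\Big(\big(\pi(1+s)/2\big)^{1/2}+o(1)\Big).
$$
Moreover, for some constant $C_2\ge1$,
\begin{equation}\label{tails}
\sum_b|T_l(b)|\le C_2|\Sigma_l|,\qquad\sum_{|b-b_0|\ge L}|T_l(b)|=o(1)|\Sigma_l| .
\end{equation}

Put $Y_l=y_{3J,l}$. We show by induction on $l\le l_1$ that
\begin{equation}\label{cone}
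|y_{j,l}|\le2C_2|Y_l|\ \text{ for all }j,\qquad|y_{j,l}-Y_l|\le\frac{|Y_l|}{8C_2}\ \text{ for }j\ge J .
\end{equation}
At the level $l_0$, we have $y_{j,l_0}=0$ for $j<J$ and $y_{j,l_0}=u_{b_0,l_0}$ for $j\ge J$. Assume \eqref{cone} at the level $l-1$, and recall that $J=b_0-L$. By \eqref{rec} and \eqref{tails},
$$
|Y_l-\Sigma_lY_{l-1}|\le\tfrac14|\Sigma_lY_{l-1}|,\qquad|y_{j,l}|\le(C_2+\tfrac14)|\Sigma_lY_{l-1}| .
$$
For $j\ge J$, the difference $y_{j,l}-Y_l$ involves only terms with $b>b_0+L$, so it is $o(1)|\Sigma_lY_{l-1}|$. This proves \eqref{cone} at the level $l$, together with $|Y_l|\ge e^{2k}|Y_{l-1}|$. Since $l_1-l_0\ge\eps/h-1$ and $u_{b_0,l_1}=y_{b_0,l_1}$, we obtain \eqref{growth}.

\medskip\noindent\emph{The eigenvalues to be moved.}
Take $\eta=h/\eps$ and $n_0=[1/(2\eps)]$. In the variable $\zeta$, the points $z_{j,l}$ with fixed $j$ form a horizontal progression of step $\eta$, at the height $d_j^2-\frac12$. For $j>J$ and heights in $[-1/8,1/8]$, consecutive heights differ by between $h$ and $1.6h$. So we can choose $n_0$ of these points in each cell, as required in (b). The chosen points have $E_l\le-1/4$.

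Let $H'$ be the compression of $H$ to the levels with $E_l\le-1/8$. It is a triangular matrix with diagonal entries $z_{j,l}$. The numbers $|d_j|$ are $h/2$-separated, so each chosen eigenvalue is simple and at distance at least $\eps h/4$ from the other eigenvalues of $H'$.

Let $z$ lie on the circle of radius $\eps h/8$ around a chosen eigenvalue, and let $E_l\le-1/8$. If $|z_{j,l}-z|\le6A\eps$, then $d_j^2\ge1/20$. So only $\OO(\eps/h)$ factors in \eqref{res} exceed $1$, and each of them is $\OO(1/h)$. The right hand side of \eqref{res} is thus at most
$$
B=\exp\Big(\OO(1)\,\frac\eps h\log\frac1h\Big)\le e^{k/2}.
$$
Consequently the block of $\eps(H'-z)^{-1}$ from the level $l$ to the level $l'\ge l$ has norm at most $Be^{-k(l'-l)}$. The same bound holds for the spectral projection $\Pi$ of the chosen eigenvalue $z_{j,l}$.

By triangularity, $(\Pi e_{j,l}|e_{j,l})=1$. Put $\phi=\Pi e_{j,l}$ and $\psi=(\Pi\,\cdot\,|e_{j,l})$, with $\psi=0$ on the higher levels. These vectors and forms are dual to each other, and have norms $\OO(B)\le e^{1/h}$. The residual $\eps^{-1}(H-z_{j,l})\phi$ is $-W$ applied to the component of $\phi$ on the last level of $H'$. That level is at least $1/(9h)$ steps above $l$, so the residual is at most $Be^{-k/(9h)}\le e^{-\Omega}$. The $u_\nu$ live on mutually disjoint sets of levels, all with $E_l>-1/8$. This gives (b) and (c).

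By \eqref{twothirds}, Proposition \ref{collapse} applies. Each point $C_0\eps\nu+i\eps/2$ becomes an eigenvalue of $H+\eps R$ of multiplicity at least a constant times $\eps/h^2$. This proves case (i), with $F=1/2$, and completes the proof of Theorem \ref{counter}. \qed

\medskip\noindent{\it Remark}. The level $F=1/2$ in this example is of the type considered in \cite[Theorem 1.1]{HiSj08}. It is the average of $q$ over the two tori $I_1=1\pm1/\sqrt2$, whose rotation numbers are $\pm\sqrt2$. The only other leaf with $F\in Q_\infty(\Lambda)$ is the rational torus $I_1=1$, for which $Q_\infty=[-2A,2A]$ and the torus average is $0$. For $h\ll\eps\le h^{2/3+\delta}$, that theorem places all but $\OO(\eps^{3/2}/h^2)$ of the eigenvalues near $i\eps F$ within $\OO(h^N)$ of finitely many Bohr--Sommerfeld lattices, with one eigenvalue for each lattice point. This is incompatible with a multiplicity of order $\eps/h^2$. So the theorem does not extend to $\eps=h^\alpha$ for any $0<\alpha<2/3$, when complex perturbation symbols are allowed.

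\begin{thebibliography}{99}

\bibitem{A} N. Anantharaman, {\it Spectral deviations for the damped wave equation}, Geom. Funct. Anal. {\bf 20} (2010), 593--626.

\bibitem{ArRi} V. Arnaiz and G. Rivi\`ere, {\it Semiclassical asymptotics for nonselfadjoint harmonic oscillators}, arXiv:1812.02022.

\bibitem{AsKn} J. Asch and A. Knauf, {\it Quantum transport on KAM tori}, arXiv:math-ph/9812006.

\bibitem{BGP} D. Bambusi, S. Graffi and T. Paul, {\it Normal forms and quantization formulae}, Comm. Math. Phys. {\bf 207} (1999), 173--195.

\bibitem{CdV} Y. Colin de Verdi\`ere, {\it Quasi-modes sur les vari\'et\'es riemanniennes}, Invent. Math. {\bf 43} (1977), 15--52.

\bibitem{DiSj} M. Dimassi and J. Sj\"ostrand, {\it Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{GoKr} I. C. Gohberg and M. G. Krein, {\it Introduction to the theory of linear nonselfadjoint operators}, American Mathematical Society, 1969.

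\bibitem{Go} S. Gomes, {\it Percival's conjecture for the Bunimovich mushroom billiard}, arXiv:1504.07332.

\bibitem{GoHa} S. Gomes and A. Hassell, {\it Semiclassical scarring on tori in KAM Hamiltonian systems}, arXiv:1811.11346.

\bibitem{Gr} H. Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.

\bibitem{He} M. Herman, {\it Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension {\rm 2}}, Comment. Math. Helv. {\bf 58} (1983), 453--502.

\bibitem{HiSj04} M. Hitrik and J. Sj\"ostrand, {\it Non-selfadjoint perturbations of selfadjoint operators in {\rm 2} dimensions {\rm I}}, Ann. Henri Poincar\'e {\bf 5} (2004), 1--73.

\bibitem{HiSj08} M. Hitrik and J. Sj\"ostrand, {\it Rational invariant tori, phase space tunneling, and spectra for non-selfadjoint operators in dimension {\rm 2}}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008), 513--573.

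\bibitem{HiSj12} M. Hitrik and J. Sj\"ostrand, {\it Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two}, arXiv:1102.0889.

\bibitem{HiSj18} M. Hitrik and J. Sj\"ostrand, {\it Rational invariant tori and band edge spectra for non-selfadjoint operators}, J. Eur. Math. Soc. {\bf 20} (2018), 391--457.

\bibitem{HiSjVu} M. Hitrik, J. Sj\"ostrand and S. V\~u Ng\d{o}c, {\it Diophantine tori and spectral asymptotics for non-selfadjoint operators}, Amer. J. Math. {\bf 129} (2007), 105--182.

\bibitem{Ka} T. Kato, {\it Perturbation theory for linear operators}, Springer, 1976.

\bibitem{MaMa} A. S. Markus and V. I. Matsaev, {\it Comparison theorems for spectra of linear operators and spectral asymptotics}, Trudy Moskov. Mat. Obshch. {\bf 45} (1982), 133--181.

\bibitem{Ra} T. Ransford, {\it Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Sch} E. Schenck, {\it Weyl laws for partially open quantum maps}, arXiv:0811.3134.

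\bibitem{Sj00} J. Sj\"ostrand, {\it Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 573--611.

\bibitem{Ve} E. Vesentini, {\it On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) {\bf 1} (1968), 427--429.

\end{thebibliography}
\end{document}
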